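\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\bC}{\mathbb C}\newcommand{\bD}{\mathbb D}\newcommand{\bQ}{\mathbb Q}
\newcommand{\cX}{\mathcal X}\newcommand{\cV}{\mathcal V}
\newcommand{\fF}{\mathfrak F}\newcommand{\oF}{\overline F}
\newcommand{\ord}{\operatorname{ord}}\newcommand{\dv}{\operatorname{div}}
\newcommand{\Aut}{\operatorname{Aut}}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[A converse and a Helly theorem]{Stable pair compactifications of K3 moduli:\\ a converse and a Helly theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
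Alexeev and Engel showed that a recognizable divisor on polarized K3 surfaces gives a KSBA compactification with semitoroidal normalization. We sharpen both the hypothesis and the conclusion. Recognizability is also necessary. And the semifan is not arbitrary: rational vectors lie in one of its cones as soon as every four of them do. Consequently, in every degree there are arbitrarily fine regular projective fans which do not come from stable $K$-trivial pairs, for any choice of divisor.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F=F_M=\bD/\Gamma$ be the moduli space of complex K3 surfaces polarized by a lattice $M$, for instance the $19$-dimensional space $F_{2d}$. It has two kinds of compactifications. The semitoroidal ones $\oF^{\fF}$ \cite{Lo03} include the toroidal and Baily--Borel compactifications. They are built from a semifan $\fF$: at each $0$-cusp $\delta$, an invariant decomposition of the rational closure $C_\delta^+$ of the positive cone of $\delta^\perp/\delta$. The stable pair compactifications $\oF^R$ are built from a canonical choice of polarizing divisor $R$. They parameterize the KSBA limits of the pairs $(X,\epsilon R)$, $0<\epsilon\ll1$.

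Alexeev and Engel \cite{AE} connected the two. They call $R$ \emph{recognizable} if its limit on a Kulikov surface does not depend on the smoothing. Their main theorem \cite[Thm.~9.1]{AE} says that the normalization of $\oF^R$ is then semitoroidal, for a semifan $\fF_R$. Two questions remain. Which divisors give semitoroidal compactifications, and which semifans occur? We answer the first, and prove a restriction on the answer to the second.

\begin{mainthm}\label{A}
For a canonical choice of polarizing divisor $R$ on $F_M$, the following are equivalent:
\begin{enumerate}
\item $R$ is recognizable.
\item The normalization of $\oF^R$ is a semitoroidal compactification of $F$.
\item The moduli map $\mu\colon F\dashrightarrow\oF^R$ extends to a morphism on some toroidal compactification.
\end{enumerate}
\end{mainthm}

\begin{mainthm}\label{B}
Let $R$ be recognizable and let $\lambda_1,\dots,\lambda_k\in C_\delta^+$ be rational vectors. If every four or fewer of them lie in a common cone of $\fF_R$, then all of them do.
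\end{mainthm}

One might hope that every sufficiently fine projective toroidal compactification is, up to normalization, a space of stable pairs. This is false.

\begin{maincor}\label{C}
Suppose $\dim F\ge5$, e.g.\ $F=F_{2d}$. Every admissible fan has a regular projective refinement $\fF$ such that $\oF^{\fF}$ is not the normalization of $\oF^R$ for any canonical choice of polarizing divisor $R$, recognizable or not.
\end{maincor}

Theorem~\ref{B} follows from a purity statement with no hypothesis on the divisor.

\begin{mainthm}\label{D}
Let $R$ be any canonical choice of polarizing divisor. Let $S$ be a smooth partial compactification of a neat level cover of $F$ with simple normal crossing boundary, or more generally a chart (Def.~\ref{chart}). If $\mu\colon S\dashrightarrow\oF^R$ is not regular at a point $s$ lying over a $0$-cusp, then its indeterminacy locus has codimension at most $4$ at $s$.
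\end{mainthm}

Theorem~\ref{A} is proved by counting. Over the base of a family of Kulikov surfaces we construct a second model, on which the divisor detects the indeterminacy of $\mu$ (Prop.~\ref{model}). Along an arc, the central fibers of the two models have the same components (Lem.~\ref{count}). The rational curve divisor is flat on the first model, and if $\mu$ is regular then $R$ is flat on the second. Summing the orders of a function which relates the two divisors shows that $R$ is flat on the first model too.

For Theorem~\ref{D}, we show that a zero-dimensional log canonical center of a fiber persists over a locus of codimension at most $3$ in the base (Props.~\ref{degenerate}, \ref{isolated}). The reason is that Du Val points have no monodromy over a neat level cover. Passing through such a center is one more condition on $R$.

We do not classify the semifans $\fF_R$. Nor do we determine the best constant in Theorem~\ref{B}: it is $3$ or $4$ (Ex.~\ref{coxeter}).

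\subsection*{Relation to earlier work}
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ in Theorem~\ref{A} are due to Alexeev and Engel. Our proof of $(3)\Rightarrow(1)$ uses their $\lambda$-families and their theorem that the rational curve divisor is recognizable. Explicit semifans $\fF_R$ were found in \cite{AET,ABE,AE2}. Odaka \cite{Od} characterized semitoroidal compactifications as log minimal models. Holmes asked whether all toroidal compactifications have a modular interpretation by log K3 surfaces \cite[\S1, Question~3]{Q}. Corollary~\ref{C} shows that stable $K$-trivial pairs cannot provide one.

The construction in Proposition~\ref{model} adapts standard ideas from the canonical bundle formula \cite{Am} and from \cite{KX}. Lemma~\ref{prepared} is a form of the purity lemma of Abramovich and Vistoli \cite{AV}. Multiparameter Kulikov models are studied in \cite{En}; unlike those, our models need not be semistable.

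\subsection*{Summary of contents}
Section~\ref{s2} recalls the results we use on stable pairs and Kulikov surfaces. Section~\ref{s3} constructs terminal models and compares them with Kulikov families. Theorem~\ref{A} is proved in Section~\ref{s4} and Theorem~\ref{D} in Section~\ref{s5}. Section~\ref{s6} contains the proofs of Theorem~\ref{B} and Corollary~\ref{C}, and examples.

\section{Stable pairs and Kulikov families}\label{s2}

\subsection{Stable pairs}
We follow the notation of \cite{AE}, treat each connected component of $F$ separately, and put $m=\dim F$. Fix a primitive big and nef class $L\in M$. A \emph{canonical choice of polarizing divisor} is an algebraically varying $R\in|nL|$ over a dense open subset of the stack of $M$-quasipolarized K3 surfaces.

We count the irreducible components of an slc surface among its log canonical (lc) centers. A \emph{stable $K$-trivial pair} is a projective slc surface with trivial dualizing sheaf, together with an effective ample Cartier divisor containing no lc center. The ample models of the pairs $(X,R)$ are of this kind. Their closure in the moduli of such pairs is a proper Deligne--Mumford stack with projective coarse space $\oF^R$ \cite[\S6.2]{AE}. The normalization of $\oF^R$ is always taken in the function field of $F$. This is the usual normalization when $\mu$ is birational, as it is for $F_{2d}$.

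A \emph{point center} is a zero-dimensional lc center. On a Gorenstein slc surface, the point centers are the simple elliptic singularities, the cusps and the degenerate cusps \cite[Thm.~4.21]{KSB}.

A morphism $\pi\colon(Y,B)\to S$ to a smooth variety is \emph{locally stable} if it is flat, $K_Y+B$ is $\bQ$-Cartier, and the fibers $(Y_s,B_s)$ are slc.

\begin{theorem}[{\cite[Thm.~4.54, Cor.~4.55]{Ko23}}]\label{ls}
The morphism $\pi$ is locally stable if and only if $(Y,B+\pi^*H)$ is slc for every simple normal crossing divisor $H$ on an open subset of $S$.
\end{theorem}

Hence local stability is preserved by crepant birational morphisms of pairs, by normalization, and by adjunction. Also, if $\pi$ is locally stable, $K_Y$ is Cartier and the general fiber is Du Val, then $Y$ is canonical.

\subsection{Kulikov families}

\begin{definition}[{\cite[Def.~6.2]{AE}}]
The divisor $R$ is \emph{recognizable} if the following holds for every $M$-quasipolarized Kulikov surface $X_0$ of Type I, II or III. Among the $M$-quasipolarized smoothings of $X_0$ on whose general fiber $R$ is defined, the flat limit $R_0\subset X_0$ is independent of the smoothing, up to $\Aut^0(X_0)$.
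\end{definition}

Let $S$ be a polydisc with center $s$ and a coordinate hyperplane $H=\{t=0\}$. A \emph{Kulikov family} is a proper family $\cX\to S$ of $M$-quasipolarized Kulikov surfaces such that $\cX$ is smooth, $K_\cX\sim0$, the family is topologically trivial over $H$, and it is locally smooth or of the form $xy=t$ or $xyz=t$. Taking an $r$-th root of $t$, followed by the standard resolution \cite[\S3.1]{AE}, gives another Kulikov family. If $X_0$ is the old central fiber, we write $X_0[r]$ for the new one.

Let $A\in|n'L|$ be the rational curve divisor, restricted from $F_{L^2}$ to $F_M$. It is recognizable \cite[Thm.~10.11, Prop.~9.4]{AE}. Taking germs of $\lambda$-families (of the well-chosen slices for $A$, in Type II) gives the following.

\begin{theorem}[{\cite[\S7, Props.~6.3, 8.1, 8.10]{AE}}]\label{kul}
Every $M$-quasipolarized Kulikov surface $X_0$ which has a smoothing is the central fiber of a Kulikov family $\cX\to S$ with these properties.
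\begin{enumerate}
\item[(a)] In Type I, the period map is an open embedding into $\bD$. In Types II and III, it is a cyclic cover of an open subset of the toroidal extension defined by the ray of the monodromy invariant $\lambda$. The cover is branched along the boundary, with degree the imprimitivity of $\lambda$.
\item[(b)] Up to $\Aut^0(X_0)$, every $M$-quasipolarized smoothing of $X_0$ comes from an arc in $S$.
\item[(c)] The closure of $A$ in $\cX$ contains no component of $X_0$.
\end{enumerate}
\end{theorem}

\section{Terminal models}\label{s3}

\subsection{Charts}

\begin{definition}\label{chart}
A \emph{chart} is a smooth variety $S$ with a simple normal crossing divisor $\Delta=\sum H_i$ and an \'etale morphism $S\setminus\Delta\to\bD/\Gamma'$, where $\Gamma'\subset\Gamma$ is neat of finite index.
\end{definition}

All our statements about charts are local, and we shrink $S$ freely. Let $t_i$ be an equation of $H_i$. Adjoining roots of the $t_i$ gives another chart.

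A dense open subset of $S$ carries a family of K3 surfaces with the divisor $R$. The monodromy on $H^2$ is unipotent around each $H_i$ and trivial around every other divisor. We allow trivial monodromy around $H_i$ too. So a point outside $\Delta$ can be treated by adding to $\Delta$ any smooth hypersurface through it. The period map extends to a morphism from $S$ to the Baily--Borel compactification. The points over the $0$-cusps are said to be of \emph{Type III}.

Let $S^\circ\subset S$ be the open set on which $\mu$ is regular. Its complement has codimension at least $2$. By Zariski's main theorem, $s\in S^\circ$ if and only if $\mu$ has the same limit along all arcs through $s$ on which it is generically defined. In particular, the formation of $S^\circ$ commutes with adjoining roots. We call $S$ \emph{prepared} if the family of stable pairs extends over $S^\circ$.

\begin{lemma}\label{prepared}
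A chart becomes prepared after adjoining roots of the $t_i$ of sufficiently divisible order.
\end{lemma}

\begin{proof}
\'Etale locally on $\oF^R$, the stack is $[W/G]$ with $G$ finite of bounded order \cite[Lem.~2.2.3]{AV}. Near a point of $S^\circ$, the generic family gives a $G$-torsor over a dense open subset of $S$, with an equivariant map to $W$. This map extends to the normalization $\widetilde S$ of $S$ in the torsor, since $W\to W/G$ is finite. So it suffices to make $\widetilde S\to S$ \'etale. The resulting local extensions glue because the stack is separated.

By purity of the branch locus, we need only consider divisors. Along $H_i$ we apply Abhyankar's lemma. Near a general point of any other divisor there is a smooth analytic family of $M$-quasipolarized K3 surfaces, in which the closure of $R$ is flat. Its ample model extends the family of stable pairs, so the torsor is unramified there.
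\end{proof}

\subsection{Existence}
A \emph{terminal model} over a chart is a projective, locally stable morphism $\pi\colon Y\to S$ such that $Y$ is terminal and $\bQ$-factorial, $K_Y\sim0$, and the generic fiber is the given K3 surface. Its fibers are Gorenstein. We write $R_Y$ for the closure of $R$.

\begin{proposition}\label{model}
A prepared chart has a terminal model $Y$ such that, for every $s\in S$, the map $\mu$ is regular at $s$ if and only if $R_Y$ contains no lc center of $Y_s$.
\end{proposition}

\begin{proof}
Let $(X^\circ,\epsilon R^\circ)\to S^\circ$ be the stable family. The line bundle $\pi_*\omega_{X^\circ/S^\circ}$ extends to $S$. Let $\Omega$ be a generator of the extension, let $\eta$ generate $\omega_S$, and put $\theta=\Omega\wedge\eta$. The variety $X^\circ$ is canonical and $\theta$ generates its canonical sheaf.

In codimension one, $\Omega$ generates the canonical extension of the Hodge bundle \cite{St76}, so it does everywhere. By the nilpotent orbit theorem \cite{Sc},
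$$\|\Omega\|^2:=\int_{X_s}|\Omega|^2=O\big(\log^2|\textstyle\prod t_i|\big).$$
This function is locally $L^p$ for all $p<\infty$. If $h$ defines a simple normal crossing divisor $H$ and $c<1$, H\"older's inequality therefore gives, locally on $S$,
\begin{equation}\label{int}
\int|h|^{-2c}|\theta|^2=\int_S|h|^{-2c}\,\|\Omega\|^2\,|\eta|^2<\infty .
\end{equation}

Extend a resolution of $X^\circ$ to a smooth variety projective over $S$. By \eqref{int} with $c=0$, the form $\theta$ is regular on it. By \cite[Thm.~1.1]{HX}, a klt variety which has a good minimal model over a dense open subset of the base has one over the whole base. Let $Y$ be such a model; it is terminal and $\bQ$-factorial.

The divisor $\dv_Y\theta$ is effective and semiample over $S$. It is zero over $S^\circ$, where $Y$ is crepant to $X^\circ$. So it is the pullback of an effective, exceptional, relatively ample divisor on a birational model of $S$. By the negativity lemma it is zero. Now \eqref{int} says that $(Y,c\,\pi^*H)$ is klt for all $c<1$. Thus $(Y,\pi^*H)$ is lc, and $Y$ is a terminal model by Theorem~\ref{ls}.

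Run a $(K_Y+\epsilon R_Y)$-minimal model program over $S$ \cite{BCHM}. A contracted divisor would be a component of $R_Y$. These are horizontal and $R$ is nef on the generic fiber, so every step is a flop. We may thus assume that $R_Y$ is semiample over $S$. Let $Y\to X$ be its ample model.

If $R_Y$ contains no lc center of $Y_s$, then $(Y,\epsilon R_Y)$ is locally stable near $s$ for small $\epsilon$. So $(X,\epsilon R_X)$ is a stable family near $s$, and $s\in S^\circ$.

Conversely, let $Y^\circ\to X^\circ$ be a $\bQ$-factorial terminalization \cite[Cor.~1.4.3]{BCHM}. With the pullback of $\epsilon R^\circ$ it is locally stable, so this pullback has no vertical component. The varieties $Y^\circ$ and $Y|_{S^\circ}$ are terminal and $\theta$ has no zeros on either, so they are isomorphic in codimension one. The two divisors correspond, and therefore have the same ample model. Hence $(Y,\epsilon R_Y)$ is crepant to $(X^\circ,\epsilon R^\circ)$ over $S^\circ$, and is locally stable there.
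\end{proof}

\subsection{Comparison with Kulikov families}
Suppose $s$ lies on exactly one component $H=\{t=0\}$ of $\Delta$. After adjoining a sufficiently divisible root of $t$, a polydisc around $s$ carries a Kulikov family with the given periods. Indeed, take a Kulikov model along an arc through $s$, after base change, and apply Theorem~\ref{kul} to its central fiber. By (a), the period map of $S$ lifts to the base of that family once a root is adjoined. Now pull back and take the standard resolution.

By the Torelli theorem, such a Kulikov family $\cX$ and any terminal model $Y$ are isomorphic outside a proper analytic subset of the polydisc. The isomorphism is bimeromorphic over the whole polydisc, because isomorphisms of polarized K3 surfaces are parameterized by a space finite over the base.

\begin{lemma}\label{count}
Let $\cV_1,\dots,\cV_k$ be the components of $\cX_H$, and let $V_1,\dots,V_k$ be their fibers over $s$.
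\begin{enumerate}
\item $\cX$ and $Y$ are isomorphic in codimension one.
\item The strict transform $\cV_j'\subset Y$ of $\cV_j$ has an irreducible fiber $V_j'$ over $s$. The $V_j'$ are the distinct components of $Y_s$.
\item Let $C$ be a smooth arc through $s$, transverse to $H$, such that $\cX\cong Y$ over $C\setminus s$. Then $\{V_j\}$ and $\{V_j'\}$ are the same set of divisorial valuations on the bimeromorphic threefolds $\cX_C$ and $Y_C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both spaces are terminal with trivial canonical class. A generator of either canonical sheaf is regular on the other space, so the two generators differ by a unit. A divisor on one space therefore has discrepancy $0$ over the other, and is not exceptional. This proves (1).

The threefold $Y_C$ is canonical with trivial canonical class. By the same argument, each component of $Y_s$ has discrepancy $0$ over the smooth threefold $\cX_C$, so it is one of the $V_j$. Thus $Y_s$ has at most $k$ components.

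Each $\cV_j'$ maps onto $H$, so all components of its fibers are surfaces. Since $Y_s$ is reduced, $\pi$ is smooth at the general point of each component of $Y_s$. Such a component therefore lies on exactly one $\cV_j'$. So $Y_s$ has exactly $k$ components, one on each $\cV_j'$. This proves (2) and (3).
\end{proof}

\section{The converse}\label{s4}

\begin{proof}[Proof of Theorem~\ref{A}]
The implication $(1)\Rightarrow(2)$ is \cite[Thm.~9.1]{AE}, and $(2)\Rightarrow(3)$ follows by refining the semifan to a fan. Assume (3), and let $X_0$ be an $M$-quasipolarized Kulikov surface which has a smoothing.

Base change and standard resolution turn every smoothing of $X_0$ into a smoothing of $X_0[r]$. The limit of $R$ on $X_0$ is the image of its limit on $X_0[r]$, and $\Aut^0(X_0[r])$ acts compatibly on $X_0$. So it suffices to treat $X_0[r]$ for one $r$.

Let $\cX\to S$ be the family of Theorem~\ref{kul} for $X_0[r]$. By (a) and Lemma~\ref{prepared}, for $r$ sufficiently divisible $S$ is an analytic neighborhood in a prepared chart. In Types II and III, this chart is obtained from a toroidal compactification of $\bD/\Gamma'$ containing the ray of $\lambda$, by adjoining a root along the corresponding divisor. In Type I it is open in $\bD/\Gamma'$. The monodromy cone of $S$ is at most a ray, so $S$ maps holomorphically to every toroidal compactification. By (3), $\mu$ is regular at the center $s$. Let $Y$ be the model of Proposition~\ref{model}. Then $R_Y$ contains none of the $V_j'$.

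On the generic fiber, $n'R-nA$ is the divisor of a function $f$. Every vertical prime divisor of $\cX$ other than the $\cV_j$ is the pullback of a principal divisor on $S$. After dividing $f$ by a meromorphic function on $S$, we have
$$\dv_\cX f=n'R_\cX-nA_\cX+\textstyle\sum c_j\cV_j ,$$
where $R_\cX$ and $A_\cX$ are the closures. By Lemma~\ref{count}(1), also
$$\dv_Y f=n'R_Y-nA_Y+\textstyle\sum c_j\cV_j' .$$

Restrict to a general arc $C$ through $s$. Let $m_j\ge0$ be the multiplicity of $V_j$ in the restriction of $R_\cX$ to $\cX_C$. By Theorem~\ref{kul}(c),
$$\ord_{V_j}(f|_{\cX_C})=n'm_j+c_j .$$
At a general point of $V_j'$, the morphism $Y\to S$ is smooth, $R_Y$ is absent and $A_Y$ is effective. Therefore
$$\ord_{V_j'}(f|_{Y_C})\le c_j .$$
By Lemma~\ref{count}(3), the left sides have the same sum over $j$. Hence $\sum m_j\le0$, and all $m_j$ vanish.

So $R_\cX$ contains no component of the central fiber, and is flat near $s$. Its fiber over $s$ is the limit of $R$ along every arc. By Theorem~\ref{kul}(b), $R$ is recognizable.
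\end{proof}

\begin{corollary}
Let $R_1,R_2$ be canonical choices of polarizing divisor in multiples of $L$. Then $\oF^{R_1+R_2}$ has semitoroidal normalization if and only if $\oF^{R_1}$ and $\oF^{R_2}$ both do.
\end{corollary}

\begin{proof}
The proof above shows that the conditions of Theorem~\ref{A} are equivalent to the flatness of $R_\cX$ in the families of Theorem~\ref{kul} for $X_0[r]$, for all $X_0$ and all sufficiently divisible $r$. A sum of effective divisors is flat if and only if both summands are.
\end{proof}

\section{Log canonical centers in families}\label{s5}

Fix a terminal model $\pi\colon Y\to S$ over a chart, and a point $s\in S$. Homology has rational coefficients.

\begin{lemma}\label{duval}
Let $D$ be an irreducible analytic divisor in an open subset of $S$, and let $y$ be a Du Val point of the fiber over a general point of $D$. A meridian of $D$ acts trivially on $H_2$ of the Milnor fiber at $y$.
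\end{lemma}

\begin{proof}
It acts through the Weyl group, hence with finite order. The Milnor lattice is definite, so it embeds equivariantly in $H_2$ of a nearby smooth fiber. There the action is unipotent.
\end{proof}

\subsection{Double curves}
Let $E$ be a double curve of $Y_s$ and let $q\in E$ be a general point. Near $q$, the family has an equation
$$xy=f(z,u),\qquad u\in S,\qquad f(z,s)\equiv0 .$$
Here we may take $z$ to be a regular function on $Y$. The double curve persists over the germ
$$P=\{u\in S: f(z,u)=0\text{ for all }z\}.$$
Since the general fiber is smooth, $P\ne S$.

\begin{lemma}\label{nonew}
If $s$ lies on exactly one component $H$ of $\Delta$, then $P\supset H$. Moreover, $s$ cannot lie outside $\Delta$.
\end{lemma}

\begin{proof}
Adjoin a root $\tau$ of $t$, of order at least $2$, so that the new chart $S'$ carries a Kulikov family $\cX$ near $s$. Let $Y'\to Y\times_SS'$ be a $\bQ$-factorial terminalization. It is a terminal model over $S'$. Let $C\subset S'$ be the preimage of a general arc through $s$ in $S$. It is smooth and transverse to $H=\{\tau=0\}$.

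Near a general point of $E$, the threefold $Y_C$ has the equation $xy=\tau^e$ with $e\ge2$. So there is a crepant divisor over $Y_C$ with center $E$. As $\cX_C$ is smooth, this divisor is a component of $\cX_s$. By Lemma~\ref{count}, it is the entire fiber over $s$ of a component $\cV'$ of $Y'_H$.

The image $Z\subset Y_H$ of $\cV'$ is irreducible, maps onto $H$, and has fiber $E$ over $s$. So $Z$ is an lc center of $(Y\times_SS',Y_H)$ which is not a component of $Y_H$. By inversion of adjunction, no point of $Z$ is a smooth or Du Val point of its fiber. But points of $Z$ over general points of $H$ accumulate at $q$, and fibers over $S\setminus P$ have only $A_k$ singularities near $q$. Hence $P\supset H$.

If $s\notin\Delta$, this applies to every smooth hypersurface through $s$. That gives $P=S$, which is false.
\end{proof}

\begin{proposition}\label{double}
The germ $P$ contains a stratum $H_i$ or $H_i\cap H_j$ through $s$.
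\end{proposition}

\begin{proof}
Suppose not. Applying Lemma~\ref{nonew} at the points of $P$ shows that $P$ lies in the union of the $H_i\cap H_j$ with $i\ne j$. It contains none of them, so it has codimension at least $3$.

Let $Z=\{x=y=0\}$ be the critical locus of $(\pi,z)$ near $q$. It is the hypersurface $f=0$ in $S\times\bC$, and has dimension $m$. Let $\nu\colon Z^\nu\to S$ be the map from its normalization. The fibers of $\nu$ are finite outside $P$, and $\dim\nu^{-1}(P)\le m-2$. So $\nu$ contracts no divisor.

Suppose $\nu$ ramifies along a divisor, lying over $D\subset S$. Then $k+1\ge2$ roots of $f(\cdot,u)$ collide over $D$, and a meridian permutes them nontrivially. The collision is an $A_k$ singularity, on whose Milnor lattice the meridian acts by this permutation. This contradicts Lemma~\ref{duval}. Thus $\nu$ is \'etale in codimension one.

Let $u_1,\dots,u_m$ be coordinates centered at $s$. Then $du_1\wedge\dots\wedge du_m$ generates the canonical sheaf of $Z^\nu$. The form $\bigwedge du_i/u_i$ has at most simple poles on any resolution, so $(Z^\nu,\sum\dv u_i)$ is lc. All $m$ divisors contain the curve $\nu^{-1}(s)$. Cutting with a general level set of $z$ gives an lc pair of dimension $m-1$ with $m$ Cartier boundary divisors through one point. This is impossible by \cite[Thm.~18.22]{FA}.
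\end{proof}

\subsection{Point centers}

\begin{proposition}\label{degenerate}
A degenerate cusp $p\in Y_s$ lies on a subvariety of $Y$ of dimension at least $m-3$ whose points are point centers of their fibers.
\end{proposition}

\begin{proof}
Choose a double curve $E\ni p$. Let $T\subset P$ be the stratum given by Proposition~\ref{double}. It is smooth of dimension at least $m-2$. The slc variety $Y_T$ has a component of its double locus which contains $E$. Choose a component of the conductor in the normalization of $Y_T$ lying over it. Let $G$ be the normalization of this component, and $B$ its different.

By Theorem~\ref{ls}, $(G,B)\to T$ is a locally stable family of curves. The divisor $K_G+B$ is the pullback of $K_{Y_T}$, so it is Cartier. Every point over $p$ in the normalization of $Y_s$ is an lc center. Images and preimages of lc centers under adjunction are unions of lc centers \cite[Cor.~4.42]{Ko13}. So a point $p'\in G$ over $p$ is a point center of $(G_s,B_s)$. For the same reason, point centers of the fibers of $(G,B)$ map to point centers of the fibers of $Y$.

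If $p'$ is a node of $G_s$, the family is locally $vw=g(u)$, and the node persists over $g=0$. Otherwise $G\to T$ is smooth at $p'$. Then $B$ is an integral divisor meeting $G_s$ with multiplicity one at $p'$, so it is a section there. In either case we get point centers over a locus of codimension at most one in $T$.
\end{proof}

\begin{proposition}\label{isolated}
A cusp or simple elliptic singularity $p\in Y_s$ lies on a subvariety of $Y$ of dimension $m-1$ whose points are point centers of their fibers.
\end{proposition}

\begin{proof}
Intersect $Y$ with a Milnor ball around $p$, and replace $S$ by a much smaller polydisc. Call the resulting fibers $\Phi_u$. Their boundaries form a trivial bundle over $S$. Their singular points form an analytic set which is finite over $S$ and has only the point $p$ over $s$. Let $\Sigma\subsetneq S$ be its image. The singular points which are not Du Val form a closed analytic subset, and they are point centers. Suppose this subset has dimension less than $m-1$.

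Fix a smooth fiber $\Phi$. A loop in $S\setminus\Sigma$ has a variation map
$$\operatorname{var}\colon H_2(\Phi,\partial\Phi)\to H_2(\Phi).$$
The loops with zero variation form a normal subgroup. The monodromy of a meridian of a divisorial component of $\Sigma$ is supported in the Milnor fibers of Du Val points. For these, absolute and relative $H_2$ agree, so the variation is zero by Lemma~\ref{duval}. Meridians normally generate $\pi_1(S\setminus\Sigma)$. Thus every loop has zero variation.

Let $C$ be a general smooth arc through $s$. The threefold $Y_C$ is smooth in a punctured neighborhood of $p$, and its link $K$ is an open book with page $\Phi$. The homology sequence of $(K,\Phi)$ reads
$$H_2(\Phi,\partial\Phi)\xrightarrow{\operatorname{var}}H_2(\Phi)\to H_2(K).$$
So $H_2(\Phi)\to H_2(K)$ is injective. Let $N$ be a log resolution of the germ of $(Y_C,Y_s)$ at $p$, with boundary $K$. By the theorem of Goresky and MacPherson on isolated singularities \cite[Thm.~1.11]{St83}, $H_3(N)\to H_3(N,K)$ is bijective. Hence $H_2(K)\to H_2(N)$ is injective too.

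On the minimal resolution of $(Y_s,p)$, a generator $\Omega$ of $\omega_{Y/S}$ has a simple pole along the exceptional curve, with nonzero residue. The tube over a suitable loop in this curve gives a cycle $\gamma\subset\partial\Phi_s$ with $\int_\gamma\Omega\ne0$. The period stays nonzero on nearby fibers. So $\gamma\ne0$ in $H_2(\Phi)$, and therefore in $H_2(N)$.

On the other hand, $\gamma$ lies in the boundary of the strict transform of $\Phi_s$ in $N$. This strict transform resolves a normal surface singularity, so its intersection form is nondegenerate. Hence $\gamma$ is null-homologous in it. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{D}}
We may assume that the chart is prepared. Take $Y$ as in Proposition~\ref{model}. Then $R_Y$ contains an lc center of $Y_s$.

Every lc center of $Y_s$ contains a point center. Indeed, for a general arc $C$ through $s$, the threefold $Y_C$ is the stable model of a general ample divisor on it. After base change it is therefore the image of a Kulikov model under a crepant morphism \cite[\S3.2]{AE}, and the lc centers of $Y_s$ are the images of the strata. The Kulikov model has Type III, so each stratum contains a triple point.

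Thus $R_Y$ contains a point center $p\in Y_s$. By Propositions~\ref{degenerate} and~\ref{isolated}, $p$ lies on a variety $Z$ of point centers with $\dim Z\ge m-3$. Since $R_Y$ is $\bQ$-Cartier, $Z\cap R_Y$ has dimension at least $m-4$ at $p$. It is quasi-finite over $S$, and $\mu$ is not regular at any point of its image, by Proposition~\ref{model}.\qed

\section{The Helly property}\label{s6}

\subsection{Charts for simplicial cones}

\begin{lemma}\label{conechart}
Let $\lambda_1,\dots,\lambda_k\in C_\delta^+$ be linearly independent rational vectors. There is a chart with a point lying on exactly $k$ components $H_1,\dots,H_k$ of $\Delta$, whose monodromy invariants are positive multiples of $\lambda_1,\dots,\lambda_k$.
\end{lemma}

\begin{proof}
Rescale the vectors and extend them to a rational basis $\lambda_1,\dots,\lambda_m\in C_\delta^+$ consisting of lattice vectors. Let $\sigma$ be the cone they span. Choose lattice vectors $u_i$ with $u_i\cdot\lambda_i>0$ and $u_i\cdot\lambda_j=0$ for $j\ne i$. Choose a lattice vector $w$ such that $\Xi=\{w,w+u_1,\dots,w+u_m\}$ lies in the open positive cone.

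For each $j$, only finitely many lattice vectors $\lambda\in C_\delta^+$ satisfy $v\cdot\lambda<w\cdot\lambda_j$ for some $v\in\Xi$, and $\lambda_j$ is not among them. Choose $N$ such that, for every $j$, none of them is congruent to $\lambda_j$ modulo $N$. Let $\Gamma'\subset\Gamma$ be a neat subgroup of finite index acting trivially modulo $N$. Then $\gamma v\cdot\lambda_j\ge w\cdot\lambda_j$ for all $\gamma\in\Gamma'_\delta$, all $v\in\Xi$ and all $j$. So the function
$$\lambda\mapsto\min\{\gamma v\cdot\lambda:\gamma\in\Gamma_\delta',\ v\in\Xi\}$$
equals $w\cdot\lambda$ exactly on $\sigma$. Its domains of linearity form a $\Gamma'_\delta$-admissible fan \cite[\S4]{Lo14}.

Choose any fans at the other cusps. The resulting toroidal compactification of $\bD/\Gamma'$ is an algebraic space \cite{AMRT}. Along the stratum of the face spanned by $\lambda_1,\dots,\lambda_k$, it is \'etale locally a simplicial toric variety. A finite toric cover is smooth, and gives the chart.
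\end{proof}

\begin{lemma}\label{dictionary}
Let $\fF$ be a semifan. In the chart of Lemma~\ref{conechart}, let $s$ be a nearby point lying exactly on the $H_i$ with $i\in I$. The map $S\dashrightarrow\oF^\fF$ is regular at $s$ if and only if the $\lambda_i$, $i\in I$, lie in a common cone of $\fF$.
\end{lemma}

\begin{proof}
Both statements hold when $|I|\le1$, so suppose $|I|\ge2$. Up to scale, the monodromy invariants of the arcs through $s$ are the rational points in the relative interior of $\sigma_I=\sum_{i\in I}\mathbb R_{\ge0}\lambda_i$. An arc whose invariant is interior to a cone $\tau\in\fF$ has its limit in the stratum of $\tau$. This stratum is a finite quotient of the torus $\delta^\perp/\{\delta,\tau\}\otimes\bC^*$, and the limit is computed by projecting to that torus \cite[Thm.~5.13]{AE}.

If $\sigma_I$ lies in a cone, its relative interior lies in that of a single cone $\tau$. The projection to the torus of $\tau$ is then regular at $s$, so all arcs have the same limit.

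Conversely, suppose all arcs have the same limit. Then the relative interior of $\sigma_I$ is covered by the relative interiors of cones in one $\Gamma$-orbit. The cover is locally finite, and none of these cones is a proper face of another. So each piece is closed in the relative interior of $\sigma_I$. By connectedness there is only one piece.
\end{proof}

\subsection{Proofs of Theorem~\ref{B} and Corollary~\ref{C}}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $\{\lambda_1,\dots,\lambda_k\}$ be a minimal set of rational vectors which lies in no cone of $\fF_R$. We must show that $k\le4$.

First, the vectors are linearly independent. Otherwise, since $C_\delta^+$ contains no line, there is a relation
$$v=\sum_{i\in I}a_i\lambda_i=\sum_{j\in J}b_j\lambda_j$$
with $I,J$ disjoint and nonempty, and all coefficients positive. Let $\tau$ be the smallest cone containing $v$. By minimality the $\lambda_i$, $i\in I$, lie in a common cone. That cone has $\tau$ as a face, so they lie in $\tau$. Fix $i\in I$. A cone containing all the vectors except $\lambda_i$ contains $v$, hence $\tau$, hence $\lambda_i$. This is a contradiction.

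Now take the chart of Lemma~\ref{conechart}, and the point $s\in H_1\cap\dots\cap H_k$. Since $k\ge2$, it has Type III. As $S$ is normal, $\mu$ is regular exactly where the map to the normalization $\oF^{\fF_R}$ is. By Lemma~\ref{dictionary} and minimality, the indeterminacy locus of $\mu$ near $s$ is $H_1\cap\dots\cap H_k$. Theorem~\ref{D} gives $k\le4$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
Choose a regular projective admissible refinement of the given fan \cite{AMRT}. Take a maximal cone, with primitive generators $\lambda_1,\dots,\lambda_m$. Subdivide it at the ray of $\sum\lambda_i$, and do the same to its $\Gamma$-translates. This is an equivariant blow-up of torus-fixed points, so the new fan $\fF$ is admissible, regular and projective. Any $m-1\ge4$ of the $\lambda_i$ lie in a cone of $\fF$, but no cone contains all $m$.

If $\oF^\fF$ were the normalization of some $\oF^R$, then $R$ would be recognizable by Theorem~\ref{A}, with $\fF_R=\fF$. This contradicts Theorem~\ref{B}.
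\end{proof}

\subsection{Examples}

\begin{example}[Coxeter semifans]\label{coxeter}
Suppose $\delta^\perp/\delta$ is reflective. A generalized Coxeter semifan is obtained by declaring some simple roots irrelevant and erasing the corresponding walls \cite{AET,AE2}. Suppose the Coxeter diagram contains a subdiagram $A_k$ whose only relevant vertex is an end. Transversally to the corresponding face, the semifan is the fan of $\mathbb P^k$. Vectors near that face, lying over the $k+1$ rays, form a minimal set contained in no cone. So the semifan is not of the form $\fF_R$ if $k\ge4$.

For the ramification divisor in degree $2$, a corner of the $18$-cycle of relevant roots is joined to an irrelevant root by a simple edge \cite{AET}. This is the case $k=2$. So the constant $4$ in Theorem~\ref{B} cannot be replaced by $2$.
\end{example}

\begin{example}[The local bound]
The fibers of $xyz=t_1x+t_2y+t_3$ are smooth for $t_3\ne0$, and only the fiber over the origin has a point center. The divisor $x+y+z=t_4$ contains an lc center of a fiber only over the origin of $\bC^4$. So the local arguments of Section~\ref{s5} cannot give a better bound. We do not know whether this configuration occurs for a recognizable divisor.
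\end{example}

\end{document}
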